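# Constant-factor policies for stochastic joint replenishment with any number of items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmes, Stockbridge and Zhu found optimal ordering policies for one item whose inventory is a diffusion. We treat $n$ items that share a fixed ordering cost, which is the stochastic joint replenishment problem. We construct a policy that costs at most 4 times the optimum, for every $n$ and for arbitrary correlated, nonstationary demand. In discrete time it can be computed by sampling, with no exponential dependence on $n$. The factor 4 also holds for the long-run average cost of correlated diffusions. In the classical stationary model we prove that one common review clock and one $(s,S)$ rule per item achieve the factor 2.

## 1. Introduction

For one item, the theory of inventory control with fixed costs says that a simple $(s,S)$ rule is optimal. Helmes, Stockbridge and Zhu [1] prove this for a broad class of diffusions under the long-run average criterion.

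Now suppose that $n$ items share a supplier or a truck. Every order costs $K$, plus $k_i$ for each item $i$ that it contains. This *stochastic joint replenishment problem* goes back to Balintfy [2]. Its optimal policies depend on the whole $n$-dimensional state [3, 4]. The literature therefore concentrates on heuristics: can-order rules [2, 5], periodic review [6, 7], demand-triggered review [8], and neural-network solutions of the impulse control problem [9]. We ask whether a tractable policy is provably close to optimal for every $n$.

### Best previous guarantees

- **One item, arbitrary random demand.** Levi, Pál, Roundy and Shmoys [10] obtain the factor 2 without a fixed cost. Levi and Shi [11] obtain 3 with a fixed cost.
- **Many items, known demand.** Constant factors are known [12, 13], and there is an approximation scheme for constant demand rates [14].
- **Many items, online requests.** Constant competitive ratios are known [15, 16, 17]. In these models a request is revealed before it can be served, so no stock is bought against uncertain demand.
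- **Many items, random demand.** Controlling the items separately gives the factor $n$; see John et al. [18, Theorem 2].
- **A related distribution model.** Hu [19] obtains constant factors, including $5/2$, for a warehouse serving many retailers with i.i.d. demand. He assumes that storage costs no more at the warehouse than at the retailers. This excludes joint replenishment, where there is no warehouse stock.

To my knowledge, no guarantee independent of $n$ and of the cost parameters was known for stochastic joint replenishment, even with independent Poisson demands.

### New results

| Setting | Policy | Guarantee |
|---|---|---|
| Arbitrary demand, total or discounted cost (Theorem 1) | balancing | $4$, or $3$ if all $k_i=0$ |
| Discrete time, sampling access (Theorem 2) | computed balancing | $4\,\mathrm{OPT}+\varepsilon$ |
| Correlated diffusions, average cost (Theorem 3) | balancing | $4$, or $3$ if all $k_i=0$ |
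| Correlated nondecreasing Lévy demand, average cost (Theorem 4) | review clock and $(s_i,S_i)$ rules | $2$ |

Every guarantee is relative to all non-anticipating policies.

### The idea

The classical lower bound of Atkins and Iyogun [6] divides $K$ among the items in fixed shares and solves $n$ one-item problems. It can be too small by a factor $n$. Take independent unit-rate Poisson demands, $K=1$, $k_i=0$, unit holding costs and no backorders. Ordering at each demand shows that their bound is at most 1. But each item either holds a unit or triggers orders at rate 1, so the optimum is at least $n$.

We divide $K$ *after* demand is observed. A review occurs when the accumulated shortage cost reaches $K$, and each item's share is its own contribution. The expected shares depend on all the order sizes, so we choose these sizes simultaneously, as a fixed point.

Several ingredients come from earlier work. Marginal accounting of holding costs is from [10]. Randomized orders, and charging an order to a competitor that it overtakes, are from [11]. Ordering when accumulated shortage equals the fixed cost is the rent-or-buy rule used in [10, 15]. The bounded potential in Section 7 follows the approach of Zheng [20].

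## 2. Models and theorems

### 2.1 The general model

Fix a horizon $T\in(0,\infty]$ and a filtration $(\mathcal F_t)$ on a standard Borel probability space. Item $i$ has a finite *level* $Q_i(t)$, which is at most a cap $\bar q_i\in(0,\infty]$. In the basic example the level is the total quantity ordered so far.

A *policy* is a right-continuous process $Q$ with $Q(0-)=0$. Its coordinates are nondecreasing step functions with finitely many jumps on compact subsets of $[0,T)$. It is adapted to $(\mathcal F_t)$, except that it may also use randomness independent of $\mathcal F_\infty$.

A jump of $Q_i$ at time $t$ is an order and incurs the *item cost* $k_i(t)\ge0$. Each time at which something is ordered also incurs the *joint cost* $K(t)>0$. These functions are deterministic, nonincreasing and right-continuous on $[0,\infty)$.

Item $i$ incurs *holding cost* at rate $h_i(t,Q_i(t))$ and *shortage cost* at rate $b_i(t,Q_i(t))$. The random functions $h_i(t,q)$ and $b_i(t,q)$ are nonnegative, progressively measurable and continuous in $q$. The first is nondecreasing in $q$ and the second is nonincreasing. We assume:

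- **(A1)** $\mathbb E\int_0^T h_i(t,q)\,dt<\infty$ for all $q$, and $\int_0^T b_i(t,0)\,dt<\infty$ a.s.
- **(A2)** If $\bar q_i=\infty$, then a.s. $\int_t^T h_i(u,q)\,du\to\infty$ as $q\to\infty$, for all $t<T$.

Write $\operatorname{cost}(\pi)$ for the expected total cost of a policy $\pi$.

**Basic example.** Let $D_i$ be cumulative demand, $x_i^0$ the initial stock and $L_i$ a lead time. Take $h_i(t,q)$ and $b_i(t,q)$ to be positive multiples of
$$\mathbb E[(x_i^0+q-D_i(t+L_i))^+\mid\mathcal F_t]\quad\text{and}\quad \mathbb E[(x_i^0+q-D_i(t+L_i))^-\mid\mathcal F_t].$$
Apart from integrability, $D$ is arbitrary. Correlation, returns and forecast updates are all allowed. For discounting, multiply every cost by $e^{-\rho t}$.

**Theorem 1.** *Under (A1) and (A2), the balancing policy $\mathrm{BAL}$ of Section 3 satisfies $\operatorname{cost}(\mathrm{BAL})\le4\operatorname{cost}(\pi)$ for every policy $\pi$. If all $k_i=0$, the factor is 3.*

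**Discrete time.** Embed a $T$-period model by keeping information and cost functions constant on each interval $[t,t+1)$. Every discrete policy is then a policy in our sense.

Conversely, given a policy $Q$, draw $U$ uniformly from $(0,1)$ and use the level $Q(t+U)$ in period $t$. This preserves expected running costs. An order in period $t$ corresponds to an order of $Q$ in $(t-1+U,t+U]$, which is at least as expensive. So Theorem 1 also holds in discrete time.

**Theorem 2.** *Consider a $T$-period model. Suppose that $C\ge1$ bounds $K$, $k_i$, $\bar q_i$, $h_i$, $b_i$ and the Lipschitz constants of $h_i,b_i$ in $q$. Suppose that future cost functions can be sampled conditionally on the present, and evaluated. For every $\varepsilon\in(0,1)$, a policy of expected cost at most $4\,\mathrm{OPT}+\varepsilon$ can be run with $\operatorname{poly}(n,T,C,1/\varepsilon)$ samples, evaluations and arithmetic operations.*

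### 2.2 Long-run average cost

Now let $K>0$ and $k_i\ge0$ be constant. Item $i$ has inventory $X_i$ and cost rate $c_i(X_i)\ge0$. An order raises $X_i$ by any chosen amount. Let $C_T(\pi)$ be the expected cost on $[0,T]$, and put $J(\pi)=\limsup_{T\to\infty}C_T(\pi)/T$.

**Diffusions.** Between orders, let
$$dX_i=\mu_i(X_i)\,dt+\sigma_i(X_i)\,dW_i .$$
The coefficients are Lipschitz on $\mathbb R$, and $W$ is an $(\mathcal F_t)$-Brownian motion with arbitrary correlations. Let $c_i$ be continuous, nonincreasing on $(-\infty,m_i]$, nondecreasing on $[m_i,\infty)$, and nonconstant on both half-lines. Write $c_i=c_i(m_i)+h_i+b_i$, where $h_i$ vanishes to the left of $m_i$ and $b_i$ vanishes to the right.

The equation generates a jointly continuous flow $\varphi^i_t$ of increasing homeomorphisms of $\mathbb R$ [21, §4.5]. The substitution $X_i(t)=\varphi_t^i(x_i^0+Q_i(t))$ puts the problem in the form of Section 2.1. We assume, for all $i$ and $x$:

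- **(D1)** $\varphi^i_t(x)\to-\infty$ a.s. as $t\to\infty$.
- **(D2)** $R_i(x):=\mathbb E\int_0^\infty h_i(\varphi_t^i(x))\,dt<\infty$.

Both follow from the standing conditions of [1]. There $-\infty$ is attracting and $+\infty$ is not, which gives (D1). Also $c_i$ is integrable near $+\infty$ against the speed measure, which gives (D2) by the Green function formula. Examples are the drifted Brownian model of [1] and, after taking logarithms, its geometric Brownian model.

**Theorem 3.** *Under (D1) and (D2), $J(\mathrm{BAL})\le4J(\pi)$ for every policy $\pi$. If all $k_i=0$, the factor is 3.*

No stability or transversality condition is imposed on $\pi$.

**The classical stationary model.** Let $X_i=x_i^0+Q_i-D_i$, where $D$ is an $(\mathcal F_t)$-Lévy process with nondecreasing coordinates and $\lambda_i:=\mathbb ED_i(1)>0$. Correlated compound Poisson demand is an example. Let $c_i$ be convex with $c_i(\pm\infty)=\infty$. Assume that $c_i(x)=O(|x|^\alpha)$ as $|x|\to\infty$ for some $\alpha\ge1$, and that $D_i(1)$ has a finite moment of order greater than $\alpha$. Constant lead times are absorbed into $c_i$ in the usual way.

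Let $m_i$ minimize $c_i$, and put $b_i(x)=(c_i(x)-c_i(m_i))\mathbf 1_{\{x<m_i\}}$. For $r\in\mathbb R^n$, define review times by $\tau_0=0$ and
$$\tau_{j+1}=\inf\Big\{t>\tau_j:\ \int_{\tau_j}^t\sum_i b_i\big(r_i-D_i(u)+D_i(\tau_j)\big)\,du\ge K\Big\}.\tag{1}$$
The *$(r,s,S)$ policy* raises item $i$ to $S_i$ at each review at which $X_i<s_i$. It orders at no other time.

**Theorem 4.** *There are $r,s,S\in\mathbb R^n$ such that, for every policy $\pi$ and every initial inventory,*
$$J\big((r,s,S)\big)\ \le\ \frac{2K}{\mathbb E\tau_1}\ \le\ 2\liminf_{T\to\infty}\frac{C_T(\pi)}T .$$

## 3. The balancing policy

The policy orders only at review times. Consider a review at time $\tau<T$, with current levels $y_i$.

A *plan* gives each item a probability $p_i$ and a target level $z_i\ge y_i$. Item $i$ is raised to $z_i$ with probability $p_i$, using a fresh independent coin. The plan also determines the next review time $\tau'$. Put
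$$f_i(t)=p_i\,b_i(t,z_i)+(1-p_i)\,b_i(t,y_i),$$
$$\tau'=\inf\Big\{t\in(\tau,T):\int_\tau^t\sum_i f_i(u)\,du\ge K(t)\Big\},\qquad A_i=\int_\tau^{\tau'}f_i(t)\,dt,$$
with $\inf\emptyset=T$. Note that $\tau'$ does not depend on the outcomes of the coins just tossed. Since $K$ is nonincreasing and right-continuous,
$$\sum_iA_i\le K(t)\ \text{ for all }t\in[\tau,\tau'),\qquad\quad \sum_iA_i\ge K(\tau')\ \text{ if }\tau'<T.\tag{2}$$

Let $\mathbb E_\tau$ be a regular conditional expectation given the information at the review, before its coins are tossed. Write $k_i$ for $k_i(\tau)$, and define
$$a_i=\mathbb E_\tau A_i,\qquad M_i(z)=\mathbb E_\tau\int_\tau^T\big(h_i(t,z)-h_i(t,y_i)\big)\,dt .$$
Thus $a_i$ is the item's expected share of the joint cost. It depends on the entire plan through $\tau'$. The quantity $M_i(z)$ is the total future holding cost added by raising the level to $z$. It is continuous and nondecreasing in $z$, and unbounded if $\bar q_i=\infty$.

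A plan is *balanced up to errors* $e_i\ge0$ if, for every $i$:

- **(B1)** $p_ik_i\le a_i+e_i$ and $p_iM_i(z_i)\le a_i+e_i$.
- **(B2)** If $p_i<1$, then $a_i\le p_ik_i+e_i$.
- **(B3)** If $z_i<\bar q_i$, then $a_i\le p_iM_i(z_i)+e_i$.

It is *balanced* if all errors are zero.

**Lemma 5.** *Consider two plans at the same review, and mark the second by tildes.*

*(a) For every $i$, $|A_i-\tilde A_i|\le2\Delta$, where $\Delta=\sum_l\int_\tau^{\tau'}|f_l-\tilde f_l|\,dt$.*

*(b) If $\tilde f_l\le f_l$ for all $l$ and $\tilde f_i=f_i$, then $\tilde A_i\ge A_i$.*

*Proof.* (a) Let $\sigma=\min(\tau',\tilde\tau')$. The integrals of $f_i$ and $\tilde f_i$ up to $\sigma$ differ by at most $\Delta$. If $\tau'\ne\tilde\tau'$, one plan has accumulated a total of at least $K(\sigma)$ by time $\sigma$. The other has then accumulated at least $K(\sigma)-\Delta$. By (2), it accumulates at most $\Delta$ more.

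(b) The hypothesis gives $\tilde\tau'\ge\tau'$. ∎

**Lemma 6.** *There is a balanced plan with $M_i(z_i)\le k_i+K(\tau)$ for all $i$. It can be chosen as a measurable function of the information at the review.*

*Proof.* Let $w_i$ be the largest level with $M_i(w_i)\le k_i$. Let $v_i\ge w_i$ be the largest level with $M_i(v_i)\le k_i+K(\tau)$. Parametrize a path of choices for item $i$ by $u_i\in[0,2]$:

- On $[0,1]$, take $p_i=u_i$ and $z_i=w_i$.
- On $[1,2]$, take $p_i=1$ and move $z_i$ linearly from $w_i$ to $v_i$.

Put $\theta_i=p_i\max\{k_i,M_i(z_i)\}$.

By Lemma 5(a) and dominated convergence, $A_i$ is a.s. continuous in $u$. It is bounded by $K(\tau)$, so $a_i$ is continuous too. Map $u$ to the projection of $(u_i+a_i-\theta_i)_i$ onto $[0,2]^n$. By Brouwer's theorem this map has a fixed point. The fixed points form a nonempty compact zero set of a Carathéodory function, so the Kuratowski–Ryll-Nardzewski theorem selects one measurably.

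At $u_i=0$ we have $\theta_i=0\le a_i$. So at a fixed point, either $a_i=\theta_i$, or $u_i=2$ and $a_i>\theta_i$. In the second case $M_i(v_i)<a_i\le K(\tau)$, which forces $z_i=v_i=\bar q_i$; also $p_i=1$.

In both cases $\theta_i\le a_i$, which is (B1). If $p_i<1$, then $a_i=\theta_i=p_ik_i$, which gives (B2). If $z_i<\bar q_i$, then $M_i(z_i)\ge M_i(w_i)=k_i$. Hence $a_i=\theta_i=p_iM_i(z_i)$, which gives (B3). ∎

**Definition of BAL.** At $\tau_0=0$, use the plan $p_i=0$, $z_i=0$, which orders nothing. At each later review $\tau_1,\tau_2,\dots$, use the plan of Lemma 6.

Call $[\tau_j,\tau_{j+1})$ *phase $j$*. Each phase completed by a time $t<T$ uses up at least $K(t)$ of the finite integral $\int_0^t\sum_ib_i(u,0)\,du$. So reviews do not accumulate before $T$.

## 4. Proof of Theorem 1

We prove a version that tolerates errors. A second index $j$ refers to phase $j$, and sums run over phases with $\tau_j<T$.

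**Proposition 7.** *Let a policy $\mathrm{ALG}$ be defined like $\mathrm{BAL}$, but with plans at $\tau_1,\tau_2,\dots$ that are balanced up to errors $e_{ij}$. Put $\mathcal E=\mathbb E\sum_{i,\,j\ge1}e_{ij}$. Then for every policy $\pi$,*
$$\operatorname{cost}(\mathrm{ALG})\le4\operatorname{cost}(\pi)+6\mathcal E .$$
*If all $k_i=0$, the 4 can be replaced by 3.*

*Proof.* By conditioning on its private randomness, we may assume that $\pi$ is adapted to $(\mathcal F_t)$. Put
$$\Theta=\mathbb E\sum_{i,j}A_{ij}=\mathbb E\sum_{i,j}a_{ij},\qquad H=\mathbb E\sum_i\int_0^Th_i(t,0)\,dt .$$

Let $I_{ij}$ indicate that the coin of item $i$ at review $j$ succeeds. The coins of review $j$ are independent of $\mathcal F_\infty$ and of all randomness used before they are tossed. Those data determine $\tau_j$, $\tau_{j+1}$, the $j$th plan and the whole path of $\pi$. So $I_{ij}$ may be replaced by $p_{ij}$ in each expectation below.

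**Upper bound.** We bound the four costs of ALG.

- Its expected shortage cost equals $\Theta$.
- By (2), its joint cost at review $j+1$ is at most $\sum_iA_{ij}$. The expected total is at most $\Theta$.
- By (B1), its expected item costs are at most $\Theta+\mathcal E$.
- Its holding cost rate for item $i$ telescopes as
$$h_i(t,0)+\sum_{j:\,\tau_j\le t}I_{ij}\big(h_i(t,z_{ij})-h_i(t,y_{ij})\big).$$
The expected total is $H+\mathbb E\sum_{i,j} p_{ij}M_{ij}(z_{ij})$, which is at most $H+\Theta+\mathcal E$ by (B1).

Therefore
$$\operatorname{cost}(\mathrm{ALG})\le H+4\Theta+2\mathcal E,\tag{3}$$
with $3\Theta$ in place of $4\Theta$ if all $k_i=0$.

**Lower bound.** Let $x_{ij}=Q_i^\pi(\tau_j-)$. Call the pair $(i,j)$

- *low* if $x_{ij}\le y_{ij}$, or if $p_{ij}=1$ and $x_{ij}\le z_{ij}$;
- *middle* if $p_{ij}<1$ and $y_{ij}<x_{ij}\le z_{ij}$;
- *high* if $x_{ij}>z_{ij}$.

These classes partition the pairs, and all pairs with $j=0$ are low. Since $\pi$ is non-anticipating, the class of $(i,j)$ is known at review $j$. Also, for a fixed $i$, the intervals $(y_{ij},z_{ij}]$ with $I_{ij}=1$ are pairwise disjoint.

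*Low pairs.* If $\pi$ orders anything during phase $j$, then by (2) it pays a joint cost of at least $\sum_iA_{ij}$. If it does not, its levels remain $x_{ij}$ throughout the phase, and $b_i(t,x_{ij})\ge f_{ij}(t)$ for each low pair. In both cases its joint and shortage costs in the phase total at least the sum of $A_{ij}$ over low pairs. Hence
$$\mathbb E[\text{joint and shortage costs of }\pi]\ \ge\ \mathbb E\sum_{\rm low}a_{ij}.\tag{4}$$

*Middle pairs.* Suppose that $(i,j)$ is middle and $I_{ij}=1$. Since $x_{ij}>0$, some order of $\pi$ before $\tau_j$ raised item $i$ to exactly $x_{ij}$. Its item cost was at least $k_i(\tau_j)$. For a fixed $i$, different such $j$ have $x_{ij}$ in disjoint intervals, so they correspond to different orders. Hence
$$\mathbb E[\text{item costs of }\pi]\ \ge\ \mathbb E\sum_{\rm middle}p_{ij}\,k_i(\tau_j).\tag{5}$$

*High pairs.* Fix $i$ and $t$. Consider the intervals $(y_{ij},z_{ij}]$ with $(i,j)$ high, $I_{ij}=1$ and $\tau_j\le t$. They are disjoint subintervals of $(0,Q_i^\pi(t)]$. Since $h_i(t,\cdot)$ is nondecreasing,
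$$h_i(t,Q_i^\pi(t))\ge h_i(t,0)+\sum_{j:\,(i,j)\text{ high},\ \tau_j\le t}I_{ij}\big(h_i(t,z_{ij})-h_i(t,y_{ij})\big).\tag{6}$$
Integrating gives
$$\mathbb E[\text{holding costs of }\pi]\ \ge\ H+\mathbb E\sum_{\rm high}p_{ij}M_{ij}(z_{ij}).\tag{7}$$

Condition (B2) applies to middle pairs. Condition (B3) applies to high pairs, because $z_{ij}<x_{ij}\le\bar q_i$. Adding (4), (5) and (7) therefore gives
$$\operatorname{cost}(\pi)+\mathcal E\ge H+\Theta .$$
Together with (3), this proves the proposition. ∎

Theorem 1 is the case $\mathcal E=0$.

## 5. Proof of Theorem 2

By Lemma 5(b), ordering more of one item can only increase the other items' shares. This lets us replace Brouwer's theorem by an ascending search, as in an auction with substitutes.

Use the embedding of Section 2.1. First add $\varepsilon/(8T)$ to $K$. This raises the cost of any discrete policy by at most $\varepsilon/8$. The number of reviews is then at most $\bar\jmath=8nT^2C/\varepsilon$. Put
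$$\delta=\frac{\varepsilon}{60\,n\bar\jmath},\qquad \eta=\frac{\delta}{2TC}.$$
By Lemma 5(a), changing one $p_i$ or one $z_i$ by at most $\eta$ changes $a_i$ by at most $\delta$. It also changes $M_i(z_i)$ and $\theta_i=p_i\max\{k_i,M_i(z_i)\}$ by at most $\delta$.

At each review, do the following. Hats denote sample averages, and $\hat\theta_i$ is computed from $\hat M_i$.

1. Estimate $M_i$ on a grid of mesh at most $\eta$ from $y_i$ to $\bar q_i$. Let $w_i$ be the first grid point with $\hat M_i\ge k_i$, or $\bar q_i$ if there is none.
2. Give item $i$ a path with steps of size at most $\eta$. First $p_i$ rises from 0 to 1 with $z_i=w_i$. Then $z_i$ rises along the grid to $\bar q_i$. Start every item at the beginning of its path.
3. Estimate all $a_i$ with fresh samples. If some item is not at the end of its path and has $\hat a_i>\hat\theta_i$, advance one such item by one step and repeat. Otherwise stop.

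There are $O(nC/\eta)$ steps. Suppose that all estimates are accurate to within $\delta$.

Step 1 gives $M_i(w_i)\le k_i+2\delta$. It also gives $M_i(w_i)\ge k_i-\delta$, unless $w_i=\bar q_i$.

The inequality $\theta_i\le a_i+4\delta$ holds initially, and it holds immediately after each step of item $i$. A step of another item $l$ decreases $f_l$ pointwise, so it preserves the inequality by Lemma 5(b). Thus (B1) holds with error $4\delta$.

At termination, $a_i\le\theta_i+2\delta$ unless $p_i=1$ and $z_i=\bar q_i$. If $p_i<1$, then $\theta_i\le p_ik_i+2\delta$. If $z_i<\bar q_i$, then $\theta_i\le p_iM_i(z_i)+\delta$. Thus (B2) and (B3) also hold with error $4\delta$.

All sampled quantities lie in $[0,TC]$. By Hoeffding's inequality, polynomially many samples make all estimates at a review accurate with conditional probability at least $1-\delta/(TC)$. Every plan is balanced up to error $TC$. Hence $\mathcal E\le5\delta n\bar\jmath=\varepsilon/12$.

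Proposition 7 now bounds the cost by $4(\mathrm{OPT}+\varepsilon/8)+\varepsilon/2$. The conversion to a discrete policy does not increase it. ∎

## 6. Proof of Theorem 3

Drop the constant rate $\sum_ic_i(m_i)\ge0$, which every policy pays. Run BAL with an infinite horizon, and let $T$ now denote a finite observation time.

The first half of (A1) is (D2), and (A2) follows by monotone convergence. The second half of (A1) fails. However, Section 3 used it only to make the shortage integrals finite on bounded intervals and on $[\tau,\tau')$. This remains true, because paths are continuous and (D1) gives $\tau'<\infty$ for every plan. So BAL is well defined.

The difficulty is that (7) charges $\pi$ for holding costs arbitrarily far in the future. We show that the distant part is negligible.

Fix $L>0$ and $\eta\in(0,K/n)$. Choose the following constants in order, each valid for all $i$.

- Choose $N$ so that the uncontrolled path from $N$ stays above $m_i$ during $[0,L]$ with probability at least $1/2$. This is possible because $\varphi_t^i(N)\uparrow\infty$ as $N\to\infty$, uniformly on $[0,L]$ by Dini's theorem.
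- Choose $N'$ with $R_i(N')>R_i(N)+k_i+K$.
- Choose $L'$ with $\mathbb E\int_{L'}^\infty h_i(\varphi_t^i(N'))\,dt\le\eta$.

Consider only phases with $\tau_j\le T$ and $j\le j_0$. Let $\Theta'$ be the expected sum of their $a_{ij}$. It is finite by (2). Each review follows a phase with $\sum_iA_{ij}=K$, so the expected number of these phases with $j\ge1$ is at most $\Theta'/K$.

Let $Y_{ij}$ and $Z_{ij}$ be the inventories at time $\tau_j$ that correspond to the levels $y_{ij}$ and $z_{ij}$. We split $\Theta'$ into three parts.

*Low and middle pairs.* At most one of the phases extends beyond $T$. By the proofs of (4) and (5), these pairs contribute at most $K$ plus the expected joint, item and shortage costs of $\pi$ on $[0,T]$.

*High pairs with $Y_{ij}\le N$.* The strong Markov property and Lemma 6 give
$$R_i(Z_{ij})-R_i(Y_{ij})=M_{ij}(z_{ij})\le k_i+K .$$
So $Z_{ij}\le N'$, and the part of $M_{ij}(z_{ij})$ arising after time $T+L'$ is at most $\eta$. Integrate (6) over $[0,T+L']$ and use (B3). These pairs contribute at most $n\eta\Theta'/K$ plus the expected holding cost of $\pi$ on $[0,T+L']$.

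*High pairs with $Y_{ij}>N$.* Fix $i$. Let $\sigma_1$ be the first review with $Y_{ij}>N$. Let $\rho_l$ be the time at which the uncontrolled path started from $N$ at time $\sigma_l$ reaches $m_i$. Let $\sigma_{l+1}$ be the first review after $\rho_l$ with $Y_{ij}>N$.

Any review with $Y_{ij}>N$ lies in some $[\sigma_l,\rho_l]$. Because the flow is monotone and orders only raise inventory, $f_{ij}=0$ on $[\tau_j,\rho_l)$. So $A_{ij}>0$ only if phase $j$ contains $\rho_l$. The sum of these $A_{ij}$ is therefore at most $K\cdot\#\{l:\sigma_l\le T\}$.

The intervals $[\sigma_l,\rho_l]$ are disjoint, so at most $T/L+1$ of those starting by time $T$ have length at least $L$. Given the past at $\sigma_l$, each has such a length with probability at least $1/2$. Hence $\mathbb E\,\#\{l:\sigma_l\le T\}\le2(T/L+1)$.

Adding the three parts gives
$$(1-n\eta/K)\,\Theta'\le C_{T+L'}(\pi)+K+2nK(T/L+1).$$
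Let $j_0\to\infty$, and call the limit of $\Theta'$ by the name $\Theta_T$. The proof of (3) gives $C_T(\mathrm{BAL})\le H+4\Theta_T$, and $H<\infty$ by (D2). Therefore
$$J(\mathrm{BAL})\le\frac{4\,\big(J(\pi)+2nK/L\big)}{1-n\eta/K}.$$
The policy BAL does not depend on $\eta$ or $L$. Let $\eta\to0$ and $L\to\infty$. If all $k_i=0$, the same argument applies with 3 in place of 4. ∎

## 7. Proof of Theorem 4

In this section put $h_i=c_i-b_i$. It is nonnegative, nondecreasing and unbounded. The function $b_i$ is convex and nonincreasing.

For each $r$ we derive an upper bound and a lower bound. We then choose $r$ so that their ratio is 2.

### 7.1 One review period

The periods defined by (1), together with their demand increments, are i.i.d. Write $\tau=\tau(r)$ for $\tau_1$.

The integral in (1) is convex in $t$ and tends to infinity. So it crosses $K$ exactly once, and $\tau(r)$ is positive, finite, nondecreasing in $r$ and continuous in $r$.

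The time $\tau$ has an exponential tail, because it is at most 1 plus the passage time of $D_1$ over a fixed level. It is also predictable, being announced by the times at which the integral reaches $K(1-1/l)$. Lévy processes are quasi-left-continuous, so $D$ is a.s. continuous at $\tau(r)$. Thus the law of $D_i(\tau(r))$ is weakly continuous in $r$.

Define
$$G_i^+(x)=\mathbb E\int_0^\tau h_i(x-D_i(t))\,dt,\qquad G_i^-(x)=\mathbb E\int_0^\tau b_i(x-D_i(t))\,dt,$$
and put $G_i=G_i^++G_i^-$. These are finite by Hölder's inequality and the moment assumption. They are jointly continuous in $(x,r)$ by dominated convergence. The function $G_i$ is convex and tends to infinity as $|x|\to\infty$, locally uniformly in $r$.

The expected share of item $i$ is $\beta_i=G_i^-(r_i)$. By (1),
$$\sum_i\beta_i=K.\tag{8}$$

### 7.2 The upper bound

Fix $i$ and omit it from the notation. Let $\xi_j=D_i(\tau_j)$, which is a nondecreasing random walk that is not identically zero. Define
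$$V_\gamma(x)=\sum_{j\ge0}\mathbb E\big(\gamma-G(x-\xi_j)\big)^+,\qquad\Phi(\gamma)=\sup_xV_\gamma(x).$$

**Lemma 8.** *There is a unique $g\ge\min G$ with $\Phi(g)=k$, and it is continuous in $r$. Write $\{G\le g\}=[s,\bar s]$. Then $V_g(S)=k$ for some $S\in[s,\bar s]$.*

*Proof.* Let $\gamma\ge\min G$. To the left of the interval $\{G\le\gamma\}$, the function $V_\gamma$ vanishes. To the right of it, stop the walk when $x-\xi_j$ first falls to the right endpoint or below. This expresses $V_\gamma(x)$ as an average of values at such points. So the supremum may be restricted to $\{G\le\gamma\}$, which is bounded locally uniformly in $(\gamma,r)$.

Each term of the series is continuous in $(x,\gamma,r)$. On a compact set of these parameters, the $j$th term is at most $C\,\mathbb P(\xi_j\le C)$ for some constant $C$. This decays geometrically, uniformly on the set, because $\xi_1$ is nondecreasing in $r$. Hence the supremum is attained and $\Phi$ is continuous in $(\gamma,r)$.

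The function $\Phi$ is convex in $\gamma$, vanishes at $\min G$, and is at least $\gamma-\min G$. So $g$ exists, is unique, and lies in $[\min G,\min G+k]$. Uniqueness and local boundedness give continuity in $r$. ∎

Use this pair $(s,S)$. A cycle starting from $S$ lasts $N=\min\{j:S-\xi_j<s\}$ periods. The identity $V_g(S)=k$ says that
$$k+\mathbb E\sum_{j<N}G(S-\xi_j)=g\,\mathbb EN .$$
The left side is the item's expected cost per cycle, excluding joint costs. By Wald's identity, the expected length of a cycle is $\mathbb EN\cdot\mathbb E\tau$. The initial delay has finite expected cost and length, and the joint cost is paid at most once per review. The renewal-reward theorem gives
$$J\big((r,s,S)\big)\le\frac{K+\sum_ig_i}{\mathbb E\tau}.\tag{9}$$

### 7.3 The lower bound

**Lemma 9.** *For every $r$ and every policy $\pi$,*
$$\liminf_{T\to\infty}\frac{C_T(\pi)}T\ge\frac{\sum_i\min(g_i,\beta_i)}{\mathbb E\tau}.\tag{10}$$

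*Proof.* Choose $u_i\ge r_i$ with $G_i^+(u_i)\ge\beta_i$. Let $x_{ij}=X_i^\pi(\tau_j)$ and $d_{ij}(t)=D_i(t)-D_i(\tau_j)$. Let $O_{ij}$ indicate that $\pi$ orders item $i$ during $(\tau_j,\tau_{j+1}]$. Put
$$Y_j=\sum_i\Big[k_iO_{ij}+\int_{\tau_j}^{\tau_{j+1}}\Big(h_i\big((x_{ij}\wedge u_i)-d_{ij}(t)\big)+b_i\big((x_{ij}\vee r_i)-d_{ij}(t)\big)\Big)dt\Big].$$

We claim that $\pi$ pays at least $Y_j$ during $(\tau_j,\tau_{j+1}]$. It pays the $k_i$ terms by definition. It pays the $h_i$ terms because orders only raise inventory. If it places no order, it pays the $b_i$ terms as shortage cost. If it places an order, it pays $K$, and the $b_i$ terms total at most $K$ by (1). This proves the claim. It also follows that $Y_j\le C(1+\tau_{j+1}-\tau_j)$ for a constant $C$.

Given $\mathcal F_{\tau_j}$, the $i$th integral has expectation
$$G_i^+(x_{ij}\wedge u_i)+G_i^-(x_{ij}\vee r_i)\ \ge\ \min\{G_i(x_{ij}),\beta_i\}.\tag{11}$$
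Indeed, the left side equals $G_i(x_{ij})$ when $x_{ij}\in[r_i,u_i]$, and it is at least $\beta_i$ otherwise.

Let $V_i$ be the function $V_{g_i}$ for item $i$. Then $0\le V_i\le k_i$ and
$$V_i(x)=(g_i-G_i(x))^++\mathbb EV_i(x-D_i(\tau)).$$
If $O_{ij}=0$, then $x_{i,j+1}=x_{ij}-d_{ij}(\tau_{j+1})$. So in all cases
$$k_iO_{ij}\ge V_i(x_{i,j+1})-V_i\big(x_{ij}-d_{ij}(\tau_{j+1})\big).$$
Taking expectations,
$$k_i\,\mathbb EO_{ij}\ge\mathbb E\big(g_i-G_i(x_{ij})\big)^++\mathbb EV_i(x_{i,j+1})-\mathbb EV_i(x_{ij}).\tag{12}$$

For any real numbers, $\min(G,\beta)+(g-G)^+\ge\min(g,\beta)$. Adding (11) and (12) and summing over $j<\nu$ gives
$$\mathbb E\sum_{j<\nu}Y_j\ \ge\ \nu\sum_i\min(g_i,\beta_i)-\sum_ik_i .$$

Take $\nu=\lfloor(1-\varepsilon)T/\mathbb E\tau\rfloor$. Then $\mathbb P(\tau_\nu>T)\to0$, and $\sum_{j<\nu}Y_j$ has $L^2$ norm $O(T)$. By Cauchy–Schwarz, $C_T(\pi)\ge\mathbb E\sum_{j<\nu}Y_j-o(T)$. Divide by $T$, let $T\to\infty$, and then let $\varepsilon\to0$. ∎

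### 7.4 Choosing the clock

**Lemma 10.** *There is an $r$ with $g_i=\beta_i$ for all $i$.*

*Proof.* We determine the sign of $g_i-\beta_i$ for extreme values of $r_i$, uniformly in the other coordinates.

*Small $r_i$.* Let $N=\min\{j:\xi_j>1\}$. Wald's identity gives $\mathbb EN\cdot\lambda_i\mathbb E\tau\ge1$. Also
$$k_i\ge V_i(1)\ge\Big(g_i-\max_{[0,1]}G_i\Big)\mathbb EN .$$
Therefore
$$g_i\le\max_{[0,1]}G_i+k_i\lambda_i\mathbb E\tau\le G_i^-(0)+\big(h_i(1)+k_i\lambda_i\big)\mathbb E\tau .$$
For $r_i<0$, convexity of $b_i$ gives
$$\beta_i\ge G_i^-(0)+\big(b_i(r_i)-b_i(0)\big)\mathbb E\tau .$$
So $g_i\le\beta_i$ once $r_i$ is so negative that $b_i(r_i)-b_i(0)\ge h_i(1)+k_i\lambda_i$.

*Large $r_i$.* Let $r_i=m_i+2\ell$ with $\ell>0$, and put $\sigma=\tau\wedge\inf\{t:D_i(t)>\ell\}$. Item $i$ contributes at most $K$ to the integral in (1), and it contributes nothing unless $D_i(\sigma)\ge\ell$. By Markov's inequality and Wald's identity,
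$$\beta_i\le K\lambda_i\,\mathbb E\sigma/\ell .$$
On the other hand, $G_i^+(r_i)\ge h_i(m_i+\ell)\,\mathbb E\sigma$. So $G_i^+(r_i)\ge\beta_i$ once $\ell\,h_i(m_i+\ell)\ge K\lambda_i$. In that case $G_i^+\ge\beta_i$ on $[r_i,\infty)$ and $G_i^-\ge\beta_i$ on $(-\infty,r_i]$. Hence $g_i\ge\min G_i\ge\beta_i$.

The continuous map $r\mapsto(g_i-\beta_i)_i$ thus has, on a large box, a nonpositive $i$th coordinate on the lower $i$th face and a nonnegative one on the upper $i$th face. By the Poincaré–Miranda theorem it has a zero. ∎

For this $r$, equation (8) gives $\sum_ig_i=\sum_i\min(g_i,\beta_i)=K$. The upper bound (9) becomes $2K/\mathbb E\tau$, and the lower bound (10) becomes $K/\mathbb E\tau$. This proves Theorem 4. ∎

## 8. What remains open

The constants 4, 3 and 2 are not claimed to be sharp.

The clock in Theorem 4 is obtained from a fixed-point theorem, and I do not prove that it can be found in polynomial time. For any candidate $r$, however, (9) and (10) certify the ratio
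$$\frac{K+\sum_ig_i}{\sum_i\min(g_i,\beta_i)},$$
which involves only $n$ one-item problems.

Finally, the ordering costs here have the classical form $K+\sum k_i$. The general costs $c_1(y,z)$ of [1], and submodular joint costs, are not covered.

## References

1. K. L. Helmes, R. H. Stockbridge, C. Zhu. A weak convergence approach to inventory control using a long-term average criterion. *Adv. Appl. Probab.* 50 (2018).
2. J. L. Balintfy. On a basic class of multi-item inventory problems. *Management Sci.* 10 (1964).
3. E. L. Johnson. Optimality and computation of $(\sigma,S)$ policies in the multi-item infinite horizon inventory problem. *Management Sci.* 13 (1967).
4. E. Ignall. Optimal continuous review policies for two product inventory systems with joint setup costs. *Management Sci.* 15 (1969).
5. A. Federgruen, H. Groenevelt, H. C. Tijms. Coordinated replenishments in a multi-item inventory system with compound Poisson demands. *Management Sci.* 30 (1984).
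6. D. R. Atkins, P. O. Iyogun. Periodic versus "can-order" policies for coordinated multi-item inventory systems. *Management Sci.* 34 (1988).
7. S. Viswanathan. Periodic review $(s,S)$ policies for joint replenishment inventory systems. *Management Sci.* 43 (1997).
8. C. Nielsen, C. Larsen. An analytical study of the $Q(s,S)$ policy applied to the joint replenishment problem. *European J. Oper. Res.* 163 (2005).
9. B. Ata, W. van Eekelen, Y. Zhong. A computational method for solving the stochastic joint replenishment problem in high dimensions. arXiv:2511.11830.
10. R. Levi, M. Pál, R. Roundy, D. Shmoys. Approximation algorithms for stochastic inventory control models. *Math. Oper. Res.* 32 (2007).
11. R. Levi, C. Shi. Approximation algorithms for the stochastic lot-sizing problem with order lead times. *Oper. Res.* 61 (2013).
12. R. Roundy. 98%-effective integer-ratio lot-sizing for one-warehouse multi-retailer systems. *Management Sci.* 31 (1985).
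13. M. Bienkowski, J. Byrka, M. Chrobak, Ł. Jeż, J. Sgall. Better approximation bounds for the joint replenishment problem. arXiv:1307.2531.
14. D. Segev. Near-optimal dynamic policies for joint replenishment in continuous/discrete time. arXiv:2506.18491.
15. N. Buchbinder, T. Kimbrel, R. Levi, K. Makarychev, M. Sviridenko. Online make-to-order joint replenishment model: primal-dual competitive algorithms. *SODA* 2008.
16. B. Moseley, A. Niaparast, R. Ravi. Putting off the catching up: online joint replenishment problem with holding and backlog costs. arXiv:2410.18535.
17. Y. Azar, S. Lewkowicz. Online joint replenishment problem with arbitrary holding and backlog costs. arXiv:2507.16096.
18. Y. John, V. Shah, J. A. Preiss, M. Alizadeh, J. R. Marden. The price of simplicity: analyzing decoupled policies for multi-location inventory control. arXiv:2503.22639.
19. M. Hu. A 5/2 guarantee for echelon stock $(s,S)$ policies in one-warehouse multi-retailer systems. arXiv:2611.22468.
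20. Y.-S. Zheng. A simple proof for optimality of $(s,S)$ policies in infinite-horizon inventory systems. *J. Appl. Probab.* 28 (1991).
21. H. Kunita. *Stochastic Flows and Stochastic Differential Equations.* Cambridge University Press, 1990.
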